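\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathcal M}
\newcommand{\SSS}{\mathcal S_{p,q}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal strong convergence towards self-similarity\\
for one-dimensional Maxwell models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the scaled solutions of the one-dimensional Maxwell models with
mixing parameters $p,q$ converge in $L^1$ to the stationary state for every
centered initial density of finite energy. The result holds in the whole range
where the scaling by the energy is non-degenerate, whether energy is dissipated
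or produced. For data with $2+\delta$ moments we find the optimal rate,
including its algebraic prefactor, again with no regularity assumption. For the
inelastic Boltzmann equation and data with three moments this rate is
$t^{-3/2}e^{-\gamma t}$, with $\gamma$ explicit. This improves a theorem of
Furioli, Pulvirenti, Terraneo and Toscani and its later refinements. For all the
other values of $p$ and $q$ we prove $L^1$ convergence under a different
scaling, except on an explicit set of parameters, on which convergence to
self-similarity is shown to fail.
\end{abstract}

\section{Introduction}

The Maxwell models proposed in 2003 by Ben-Avraham, Ben-Naim, Lindenberg and
Rosas \cite{BBLR} describe a gas on the line in which two velocities $v,w$ are
turned, at a constant rate, into $pv+qw$ and $qv+pw$. Here $0<q\le p$ are the
mixing parameters. The Fourier transform of the velocity distribution $f(t)$
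obeys
\begin{equation}\label{four}
\partial_t\hat f(\xi,t)=\hat f(p\xi,t)\hat f(q\xi,t)-\hat f(\xi,t).
\end{equation}
We take the initial datum in the set $\MM$ of probability measures with mean $0$
and variance $1$. The energy at time $t$ is then $e^{2ct}$, where
\[
c=\tfrac12(p^2+q^2-1),
\]
and the scaled solution $g(v,t)=e^{ct}f(e^{ct}v,t)$ stays in $\MM$. We write
$g_0=f_0$. We denote by $\|\cdot\|$ the total variation norm, which on densities
is the $L^1$ norm, and by $M$ the Maxwellian in $\MM$.

The large-time behavior of $g(t)$ is governed by the convex function
\[
\SSS(\delta)=p^{2+\delta}+q^{2+\delta}-1-(2+\delta)c .
\]
It vanishes at $0$, and it is negative for small $\delta>0$ exactly when
$\SSS'(0)<0$, that is, when
\begin{equation}\label{H}
p^2\log p^2+q^2\log q^2<p^2+q^2-1 .
\end{equation}
Under this condition Pareschi and Toscani \cite{PT} obtained a stationary state
$g_\infty\in\MM$. They showed that data with $2+\delta$ moments approach it like
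$e^{\SSS(\delta)t}$ in a weak, Fourier-based metric. Weak convergence was later
studied by probabilistic methods in \cite{BLM,BL,BP}.

Strong convergence was proved by Furioli, Pulvirenti, Terraneo and Toscani
\cite[Theorem 4]{FPTT}, following work on three-dimensional models in
\cite{CGT,CCC}. Besides \eqref{H} and a moment of order larger than two, they
assume that $p^2+q^2<1$ and that $g_0$ and $\sqrt{g_0}$ have some Sobolev
regularity. They obtain exponential convergence in $L^1$, with an exponent that
comes from interpolation. Regularity is also assumed in the later results on
random mixing parameters \cite{BLM,MT}, and in the optimal estimate for the Kac
equation \cite{DGR}. The most precise result we know for \eqref{four} is due to
Alonso, Bagland, Ca\~nizo, Lods and Throm \cite{ABCLT}, and concerns $p=q=1/2$.
They suppose that $g_0\in H^\eta$, that $\hat g_0$ decays algebraically, and
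that $g_0$ has a moment of order $k\in(5/2,3)$. They prove convergence in
$H^\eta$ with any exponent smaller than $|\SSS(k-5/2)|$, and pass to $L^1$ by
interpolation.

Our first result removes the regularity, the extra moment and the dissipativity.

\begin{theo}\label{T1}
Assume \eqref{H} and let $g_0\in\MM$. Then $\|g(t)-g_\infty\|\to0$ as
$t\to\infty$ if and only if $g(t_0)$ has a non-zero absolutely continuous part
for some $t_0\ge0$. In particular, $g(t)\to g_\infty$ in $L^1$ for every density
$g_0\in\MM$.
\end{theo}

To describe the rate, let $\delta_*\in(0,\infty]$ be the minimum point of
$\SSS$, with $\delta_*=\infty$ if $\SSS$ is decreasing. For $0<\delta\le1$ we
set
\[
\rho_\delta(t)=(1+t)^{-\kappa}e^{-\gamma t},\qquad
\gamma=-\SSS\big(\min(\delta,\delta_*)\big)>0,
\]
where $\kappa$ is given by the table
\[
\begin{array}{c|ccc}
 &\ \delta<\delta_*\ &\ \delta=\delta_*\ &\ \delta>\delta_*\ \\ \hline
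\delta<1&1/2&1&3/2\\
\delta=1&0&1/2&3/2
\end{array}
\]
The only exception is $p=q=1$, where $\SSS$ is linear and we set $\kappa=0$.

\begin{theo}\label{T2}
Assume \eqref{H} and let $0<\delta\le1$. Let $g_0\in\MM$ be a density, or more
generally a measure satisfying the condition of Theorem \ref{T1}. If $g_0$ has a
finite moment of order $2+\delta$, there is $C=C(p,q,\delta,g_0)$ such that
\[
\|g(t)-g_\infty\|\le C\rho_\delta(t),\qquad t\ge0 .
\]
\end{theo}

Thus nothing is lost in passing from the weak metric of \cite{PT} to $L^1$.
Since the norm is invariant under dilations, the same bound holds for the
distance between $f(t)$ and the self-similar solution. The rate cannot be
improved for any $p$, $q$ and $\delta$, even for smooth data, and moments of
order higher than three do not help.

\begin{theo}\label{T3}
Assume \eqref{H} and let $0<\delta\le1$. For every positive function
$\eps(t)\to0$ there is a smooth positive density $g_0\in\MM$, with a finite
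moment of order $2+\delta$, such that
\[
\limsup_{t\to\infty}\frac{\|g(t)-g_\infty\|}{\eps(t)\rho_\delta(t)}=\infty .
\]
If $\delta=1$, $g_0$ can be taken in the Schwartz class. If $\delta>\delta_*$,
the solution issued from $M$ satisfies $\|g(t)-g_\infty\|\ge\rho_\delta(t)/C$
for all large $t$.
\end{theo}

For the inelastic Boltzmann equation, $p+q=1$, we have $\SSS(1)=0$ and hence
$\delta_*<1$. When $p=q=1/2$, for instance, $\delta_*=\log_2(2\log2)\approx0.471$,
and the optimal rate for $\delta>\delta_*$ is $t^{-3/2}e^{-\gamma t}$ with
$\gamma\approx0.0215$.

In \cite{FPTT} strong convergence is deduced from the propagation of regularity.
Here the order is reversed, and regularity is propagated with no loss and no
auxiliary assumption. In the next statement $\ell=2$ gives the Sobolev norms,
and $\ell=\infty$ gives the algebraic decay of $\hat g$ studied in
\cite[Theorem 1]{FPTT}.

\begin{theo}\label{T4}
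Assume \eqref{H}. Let $\eta\ge0$ and $1\le\ell\le\infty$ be such that
$\sigma=1-c(\eta+1/\ell)>0$. If $g_0\in\MM$ is a density with
$|\xi|^\eta\hat g_0\in L^\ell$, then
\[
N(t)=\big\||\xi|^\eta(\hat g(t)-\hat g_\infty)\big\|_{L^\ell}
\]
is bounded and tends to zero. If moreover $g_0$ has a finite moment of order
$2+\delta$, $0<\delta\le1$, and $\sigma>\gamma$, then $N(t)\le C\rho_\delta(t)$.
Both conditions on $\sigma$ hold automatically when $p^2+q^2\le1$.
\end{theo}

When \eqref{H} fails, $g(t)$ concentrates at the origin and another scaling is
needed. In this case the function $(p^s+q^s-1)/s$, $s>0$, attains its minimum
$c_*$ at a point $\vartheta\le2$. Following \cite{BBM,BKM}, where weak
convergence is studied, we set
\[
\lambda(t)=t^{-1/4}e^{c_*t}\quad\text{if }\vartheta=2,\qquad
\lambda(t)=t^{-3/(2\vartheta)}e^{c_*t}\quad\text{if }\vartheta<2 .
\]

\begin{theo}\label{T5}
Assume that \eqref{H} fails.
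\begin{enumerate}
\item[(i)] Suppose that $\vartheta=2$, or that $\log p$ and $\log q$ are
linearly independent over $\mathbb Q$. Then for every density $f_0\in\MM$ the
function $\lambda(t)f(\lambda(t)v,t)$ converges in $L^1$ as $t\to\infty$.
\item[(ii)] In the remaining cases there is a smooth density $f_0\in\MM$ for
which no rescaling of $f(t)$ converges weakly to a probability measure other
than the Dirac mass at $0$.
\end{enumerate}
\end{theo}

Theorems \ref{T1} and \ref{T5} together decide, for all $p,q>0$, whether every
density in $\MM$ becomes self-similar in $L^1$.

As in \cite{DGR,BLM}, we view $g(t)$ as a mixture of laws of weighted sums of
independent variables (Section \ref{prel}). Each of these laws is compared with
a Maxwellian by a central limit estimate that requires no smoothness (Section
\ref{clt}). The averaged error is controlled by a linear equation, which we
solve by means of a L\'evy process (Section \ref{lin}). The fluctuations of this
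process produce the exponent $\kappa$, by a mechanism familiar from branching
random walks \cite{Shi}. Theorems \ref{T1} and \ref{T2} are proved in Section
\ref{strong}, and Theorems \ref{T3}, \ref{T4} and \ref{T5} in Sections
\ref{opt}, \ref{reg} and \ref{rest}.

\section{Preliminary results}\label{prel}

The letter $C$ denotes positive constants independent of time, and $u\asymp v$
means $v/C\le u\le Cv$. We write $\mu_a$ for the image of a measure $\mu$ under
$v\mapsto av$. For a finite family $a=(a_j)$ of positive numbers, $\mu^a$ is the
convolution of the measures $\mu_{a_j}$.

We recall the representation of \cite{BLM,BL} in the form given in \cite{BBM}.
Start from one particle of weight $1$. Each particle lives for an independent
exponential time of mean $1$, and then splits into two, whose weights are $p$
and $q$ times its own. Let $L_j(t)$ be the weights at time $t$, and
$a_j(t)=e^{-ct}L_j(t)$. For a measurable function $\phi$ with $|\phi|\le1$ put
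\[
T_t\phi(\xi)=\E\prod_j\phi(a_j(t)\xi).
\]
Conditioning on the first split gives
\begin{equation}\label{duh}
T_t\phi(\xi)=e^{-t}\phi(e^{-ct}\xi)+\int_0^te^{-r}\,
T_{t-r}\phi(pe^{-cr}\xi)\,T_{t-r}\phi(qe^{-cr}\xi)\dd r .
\end{equation}
This is the integral form of the scaled equation, whose bounded solutions are
unique. Hence $\hat g(t)=T_t\hat g_0$. The same conditioning computes the
moments of the weights, and we get
\begin{equation}\label{rep}
g(t)=\E\,g_0^{a(t)},\qquad \E\sum_ja_j(t)^s=e^{\psi(s)t},\qquad
\psi(s)=p^s+q^s-1-cs=\SSS(s-2).
\end{equation}
The number $n_t$ of particles is geometric, and
$(\sum a_j^s)^k\le n_t^k(\sum a_j^{2sk})^{1/2}$. So all the moments of
$\sum a_j^s$ are locally bounded in $t$. For $s\ge2$ the inequality
$x^s-\frac s2x^2\ge1-\frac s2$ gives $\psi(s)\ge1-\frac s2$, and therefore
\begin{equation}\label{half}
\gamma\le1/2 .
\end{equation}

By \eqref{rep}, $W_t=\sum a_j(t)^2$ is a positive martingale of mean $1$. Let
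$W$ be its limit. We denote by $m(t)$ the scaled solution issued from $M$, so
that $\hat m(\xi,t)=\E e^{-\xi^2W_t/2}$. The first part of the next lemma is
known \cite{Big,PT,BL}; we include its short proof.

\begin{lem}\label{steady}
Assume \eqref{H}.
\begin{enumerate}
\item[(i)] $W>0$ almost surely, and $\hat g_\infty(\xi)=\E e^{-\xi^2W/2}$
defines a stationary density in $\MM$. It has a finite moment of order
$s\in(2,3]$ whenever $\psi(s)<0$.
\item[(ii)] $e^{-\xi^2/2}\le\hat m(\xi,t)\le\hat g_\infty(\xi)$.
\item[(iii)] If $\alpha>0$ and $c\alpha<1$, then
$\hat g_\infty(\xi)\le C_\alpha|\xi|^{-\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $2<s\le3$ with $\psi(s)<0$, and $y(t)=\E W_t^{s/2}$. We have
$(x+x')^{s/2}\le(x^{s/4}+x'^{s/4})^2$ and $\E W_t^{s/4}\le1$. Conditioning on
the first split gives
\[
y(t)\le e^{-(1+cs)t}+\int_0^te^{-(1+cs)r}
\big[(p^s+q^s)y(t-r)+2(pq)^{s/2}\big]\dd r .
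\]
By Gronwall's lemma $y\le1+2(pq)^{s/2}/|\psi(s)|$. Thus $W_t\to W$ in $L^{s/2}$
and $\E W=1$, and (ii) follows from Jensen's inequality. By the branching
property, $W=\sum a_j(t)^2W^{(j)}$ with independent copies $W^{(j)}$ of $W$, so
that $T_t\hat g_\infty=\hat g_\infty$. Likewise, if $\tau$ is the time of the
first split,
\begin{equation}\label{fix}
W=e^{-2c\tau}\big(p^2W^{(1)}+q^2W^{(2)}\big).
\end{equation}
Hence $\PP(W=0)$ equals its own square, and it vanishes because $\E W=1$. This
proves (i).

For (iii), let $w(\xi)=\min(|\xi|,L)^\alpha$ and $A_L=\sup w\hat g_\infty$. For
every $R>0$,
\[
w(\xi)\hat g_\infty(p\xi)\hat g_\infty(q\xi)\le
R^\alpha+\hat g_\infty(qR)\max(1,p^{-\alpha})A_L .
\]
By \eqref{fix},
\begin{equation}\label{stat}
\hat g_\infty(\xi)=\int_0^\infty e^{-r}\hat g_\infty(pe^{-cr}\xi)\,
\hat g_\infty(qe^{-cr}\xi)\dd r .
\end{equation}
Since $w(\xi)\le e^{\alpha c^+r}w(e^{-cr}\xi)$, where $c^+=\max(c,0)$, we obtain
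\[
(1-\alpha c^+)A_L\le R^\alpha+\hat g_\infty(qR)\max(1,p^{-\alpha})A_L .
\]
As $\hat g_\infty$ vanishes at infinity, a large $R$ gives a bound on $A_L$
independent of $L$.
\end{proof}

\section{A central limit estimate in total variation}\label{clt}

We call a measure non-singular if its absolutely continuous part is not zero.
For equal weights, the central limit theorem in total variation for such
measures and its rate go back to \cite{Pro,SM}. A bound for non-identically
distributed summands of bounded relative entropy is given in \cite{BCG}. We need
arbitrary weights and no assumption on the entropy. The proof combines
Lindeberg's replacement method with a splitting and an integration by parts in
the spirit of \cite{BC}. We write $\bar\theta=\max_j\theta_j$.

\begin{lem}\label{smooth}
Let $\mu$ be a non-singular probability measure. There is $C=C(\mu)$ such that,
whenever $\sum\theta_j^2\ge1/8$, we can write $\mu^\theta=h+\nu$, with a smooth
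function $h\ge0$ and a measure $\nu\ge0$ satisfying
\[
\|h'\|\le C,\qquad \|\nu\|\le C\bar\theta^{\,3}.
\]
\end{lem}

\begin{proof}
The measure $\mu$ dominates a non-zero, bounded, compactly supported function
$u\ge0$. The functions $u*u_a$, $1/2\le a\le1$, are equicontinuous, are
supported in a fixed interval and have the same positive integral. Hence there
are $\eps\in(0,1)$ and a probability density $B$, the square of a function in
$C_c^\infty$, such that each $\mu*\mu_a$ dominates a translate of $\eps B$.

We may assume $\frac43\bar\theta^2\le\frac1{16}$, since otherwise $h=0$ will do.
In each interval $(2^{-k-1}\bar\theta,2^{-k}\bar\theta]$ we group the weights in
pairs, leaving out at most one. The squares of those left out add up to at most
$\frac43\bar\theta^2$. So if $d_i$ is the larger weight of the $i$-th pair, then
$\sum d_i^2\ge1/32$.

The convolution corresponding to the $i$-th pair dominates a translate of
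$\eps B_{d_i}$. Expanding the product, we get
\[
\mu^\theta=\E\big[B^{(d_i)_{i\in I}}*\nu_I\big],
\]
where the $\nu_I$ are probability measures and the random set $I$ contains each
index independently with probability $\eps$. Let $V=\sum_{i\in I}d_i^2$. Let $h$
and $\nu$ be the contributions of the events $V\ge\eps/128$ and $V<\eps/128$.
Since $1-\eps+\eps e^{-x}\le e^{-\eps x/2}$ on $[0,1]$,
\[
\|\nu\|\le e^{\eps/(128\bar\theta^2)}\,\E e^{-V/\bar\theta^2}
\le e^{-\eps/(128\bar\theta^2)}\le C\bar\theta^{\,3}.
\]
Now fix $I$. Let the $Y_i$ be independent with density $B$, and put
$Y=\sum_{i\in I}d_iY_i$ and $\zeta=-B'/B$. For a test function $\phi$,
integration by parts gives
\[
V\,\E\phi'(Y)=\E\Big[\phi(Y)\sum_{i\in I}d_i\zeta(Y_i)\Big].
\]
The $\zeta(Y_i)$ are independent, centered and square integrable. So the
derivative of the density of $Y$ has norm at most $CV^{-1/2}$, and $\|h'\|\le C$.
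\end{proof}

For a finite measure $\mu$ with finite second moment and for $x>0$, define
\[
\omega_\mu(x)=\int_\R\min\big(|xv|^2,|xv|^3\big)\,\mu(\mathrm dv).
\]
The ratio $\omega_\mu(x)/x^3$ is non-increasing. The ratio $\omega_\mu(x)/x^2$
is bounded and non-decreasing, and tends to $0$ as $x\to0$.

\begin{prop}\label{BE}
Let $\mu\in\MM$ be non-singular. There is $C=C(\mu)$ such that
\[
\|\mu^\theta-M\|\le C\sum_j\omega_\mu(\theta_j)\qquad
\text{whenever }\sum_j\theta_j^2=1 .
\]
\end{prop}

\begin{proof}
Since $\omega_\mu(x)\ge\omega_\mu(1)x^3$ for $x\le1$, we may assume
$\bar\theta^2\le1/8$. Let $h$ be a function with $\|h''\|+\|h'''\|\le C$. By
Taylor's formula,
\[
\big\|h(\cdot-y)-h+yh'-\tfrac12y^2h''\big\|\le C\min(y^2,|y|^3).
\]
The moments of $\mu$ and $M$ agree up to order two, so
$\|h*(\mu_x-M_x)\|\le C\omega_\mu(x)$ for $x\le1$. Replacing one factor at a
time, we get for every subfamily $\tilde\theta$ of $\theta$
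\begin{equation}\label{lind}
\|h*(\mu^{\tilde\theta}-M^{\tilde\theta})\|\le C\sum_j\omega_\mu(\theta_j).
\end{equation}
Choose three disjoint subfamilies whose sums of squares lie in $[1/8,1/4]$. Let
$\theta'$ be their union and $\theta''$ the remaining weights. We apply Lemma
\ref{smooth} to each of the three subfamilies. This gives
$\mu^{\theta'}=h_1*h_2*h_3+\nu$ with $\|\nu\|\le C\bar\theta^{\,3}$, and
\eqref{lind} applies to $h=h_1*h_2*h_3$. It also applies to $h=M^{\theta''}$, a
Maxwellian of variance at least $1/4$. We conclude by writing
\[
\mu^\theta-M=\mu^{\theta'}*(\mu^{\theta''}-M^{\theta''})
+M^{\theta''}*(\mu^{\theta'}-M^{\theta'}).\qedhere
\]
\end{proof}

\section{A linear equation}\label{lin}

Given a measurable function $k(\xi,t)$ with $|k|\le1$, we consider the equation
\begin{equation}\label{L}
\begin{aligned}
U(\xi,t)&=e^{-t}U_0(e^{-ct}\xi)+\int_0^te^{-r}(Q_kU)(e^{-cr}\xi,t-r)\dd r,\\
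(Q_kU)(\xi,t)&=k(q\xi,t)U(p\xi,t)+k(p\xi,t)U(q\xi,t).
\end{aligned}
\end{equation}
By \eqref{duh},
\begin{equation}\label{diff}
U=T_t\phi_1-T_t\phi_2\quad\text{solves \eqref{L} with}\quad
k=\tfrac12(T_t\phi_1+T_t\phi_2).
\end{equation}

Fix $s\ge0$. Let $P_t$ and $P'_t$ be independent Poisson processes of
intensities $p^s$ and $q^s$, and put
\[
X_t=-ct+P_t\log p+P_t'\log q,\qquad \bar X_t=\sup_{r\le t}X_r .
\]
Then $X_t$ has mean $\psi'(s)t$ and variance $\psi''(s)t$. At a jump time $\tau$
of $P$ we set $b_\tau=qe^{X_{\tau-}}$, and at a jump time of $P'$ we set
$b_\tau=pe^{X_{\tau-}}$. Every bounded solution of \eqref{L} is given by
\begin{equation}\label{FK}
U(\xi,t)=e^{\psi(s)t}\,\E\Big[e^{-sX_t}U_0(\xi e^{X_t})
\prod_{\tau\le t}k(\xi b_\tau,t-\tau)\Big].
\end{equation}
Indeed, the right-hand side is at most $e^t\sup|U_0|$ in modulus, and
conditioning on the first jump shows that it solves \eqref{L}. Uniqueness
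follows from Gronwall's lemma. Formula \eqref{FK} is a form of the many-to-one
formula for branching random walks \cite{Shi}.

We need two lemmas on the process $X$. They are estimates of a classical type,
and their proofs are deferred to the Appendix. Set
\[
u_{\alpha,\beta}(t)=\E\,e^{-\alpha\bar X_t-\beta(\bar X_t-X_t)},\qquad
Z_t=\sum_{\tau\le t}b_\tau^2 .
\]

\begin{lem}\label{fluct}
Let $(p,q)\ne(1,1)$. Then $\sup_x\PP(x\le X_t\le x+1)\le C(1+t)^{-1/2}$. If
moreover $\psi'(s)=0$, then for all $\alpha,\beta>0$
\[
u_{\alpha,0}(t)\asymp(1+t)^{-1/2},\qquad u_{\alpha,\beta}(t)\asymp(1+t)^{-3/2}.
\]
This remains true if $c$ is replaced by any real number in the definitions of
$X$ and $\psi$.
\end{lem}

In the rest of this section and in the next two we assume \eqref{H}, fix
$0<\delta\le1$, and take
\[
s=2+\min(\delta,\delta_*).
\]
Thus $\psi(s)=-\gamma$. Moreover $\psi'(s)<0$ if $\delta<\delta_*$, and
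$\psi'(s)=0$ otherwise.

\begin{lem}\label{good}
There are $K,C>0$ such that, for all large $t$, the event
$G_t=\{\bar X_t\le K,\ Z_t\le K\}$ satisfies:
\begin{enumerate}
\item[(i)] $\PP(G_t,\ X_t\ge-K)\ge t^{-\kappa}/C$, if $\delta>\delta_*$;
\item[(ii)] $\PP(G_t)\ge t^{-\kappa}/C$, if $\delta=1\le\delta_*$;
\item[(iii)] $\PP(G_t,\ x_t\le X_t\le x_t+1)\ge t^{-\kappa}/C$ for suitable
$x_t\to-\infty$, if $\delta<1$ and $\delta\le\delta_*$.
\end{enumerate}
\end{lem}

The first of these lemmas controls the low frequencies.

\begin{prop}\label{low}
Let $\mu$ be a finite measure with a finite moment of order $2+\delta$, and let
$0<\alpha\le1$. Let $U$ be a bounded solution of \eqref{L} on $\xi>0$, where
\[
|k(\xi,t)|\le\min(1,C\xi^{-\alpha}),\qquad
|U_0(\xi)|\le C\omega_\mu(\xi)\min(1,\xi^{-\alpha}).
\]
Then for every $R>0$ we have $|U(\xi,t)|\le C_R\,\xi\,\rho_\delta(t)$ for
$0<\xi\le R$ and $t\ge0$.
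\end{prop}

\begin{proof}
The path of $X$ is piecewise affine. So $\bar X_t$ is one of the numbers $0$,
$X_t$, $X_{\tau-}$, $X_\tau$, with $\tau\le t$ a jump time. Moreover
$b_\tau\ge qe^{X_{\tau-}}\ge(q/p)e^{X_\tau}$. In each case we get, for
$\xi\le R$,
\[
\min\big(1,(\xi e^{X_t})^{-\alpha}\big)\prod_{\tau\le t}|k(\xi b_\tau,t-\tau)|
\le C_R\,\xi^{-\alpha}e^{-\alpha\bar X_t}.
\]
Also $\omega_\mu(\xi x)\le C_R\,\xi^2\omega_\mu(x)$. With
$\Omega(x)=e^{-sx}\omega_\mu(e^x)$, formula \eqref{FK} therefore gives
\[
|U(\xi,t)|\le C_R\,\xi\,e^{-\gamma t}\,\Gamma(t),\qquad
\Gamma(t)=\E\big[\Omega(X_t)e^{-\alpha\bar X_t}\big].
\]
It remains to show that $\Gamma(t)\le C(1+t)^{-\kappa}$. The function $\Omega$
is bounded, which settles the case $p=q=1$. Otherwise there are three cases.

\emph{Case I: $\delta>\delta_*$.} Take $0<\beta<\min(\alpha,\delta-\delta_*)$.
Then $\Omega(x)\le Ce^{\beta x}$ on $\R$, and
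$\Gamma\le Cu_{\alpha-\beta,\beta}\le C(1+t)^{-3/2}$.

\emph{Case II: $\delta=1\le\delta_*$.} Here
$\Gamma\le Cu_{\alpha,0}\le C(1+t)^{-\kappa}$.

\emph{Case III: $\delta<1$ and $\delta\le\delta_*$.} Now $2<s<3$, and
\[
\int_\R\Omega(x)\dd x=\Big(\frac1{3-s}+\frac1{s-2}\Big)
\int_\R|v|^s\mu(\mathrm dv)<\infty .
\]
Since $\Omega(x)\le e^{|x-y|}\Omega(y)$, the series
$\sum_{n\in\mathbb Z}\sup_{[n,n+1]}\Omega$ converges. The Markov property at
time $t/2$ and Lemma \ref{fluct} give
\[
\Gamma(t)\le u_{\alpha,0}(t/2)\,\sup_y\E\,\Omega(y+X_{t/2})
\le C(1+t)^{-1/2}u_{\alpha,0}(t/2)\le C(1+t)^{-\kappa}.\qedhere
\]
\end{proof}

\section{Strong convergence}\label{strong}

In this section we prove Theorems \ref{T1} and \ref{T2}. Suppose that
$g_0\in\MM$ is non-singular, and put $\omega=\omega_{g_0+g_\infty}$ and
$\theta_j=a_j(t)/\sqrt{W_t}$. Formula \eqref{rep} represents both $g(t)$ and
$g_\infty$ with the same weights. So Proposition \ref{BE} gives
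\begin{equation}\label{key}
\|g(t)-g_\infty\|\le\E\big[\|g_0^\theta-M\|+\|g_\infty^\theta-M\|\big]
\le C\,\E\sum_j\omega(\theta_j).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
If $g(t)$ is singular for all $t$, then $\|g(t)-g_\infty\|=2$. Otherwise we
restart the equation at time $t_0$, and so we may use \eqref{key}. We have
$\sum\omega(\theta_j)\le\omega(\bar\theta)/\bar\theta^2\le2$. Since
$\E\sum a_j^s=e^{-\gamma t}\to0$ and $W_t\to W>0$, the largest weight
$\bar\theta$ tends to $0$ in probability. Dominated convergence ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By the Marcinkiewicz--Zygmund inequality, the moment of order $2+\delta$ of
$g(t_0)$ is at most $C\,\E W_{t_0}^{1+\delta/2}<\infty$. So we may again suppose
$g_0$ non-singular. If $\delta>\delta_*$, we can decrease $\delta$ without
changing $\rho_\delta$ until $\SSS(\delta)<0$. In all cases, then, $g_\infty$
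has a finite moment of order $2+\delta$.

To deal with the normalization by $W_t$ in \eqref{key}, we introduce
\[
U(\xi,t)=\E\Big[e^{-\xi^2W_t/2}\sum_j\omega(a_j(t)\xi)\Big],\qquad
J(t)=\int_0^\infty U(\xi,t)\,\frac{\mathrm d\xi}\xi .
\]
Since $\omega(x)\le2x^2$, the function $U$ is bounded and $J\le2$. We substitute
$x=\xi\sqrt{W_t}$ and keep only $1\le x\le2$. This gives
$J(t)\ge e^{-2}\log2\;\E\sum\omega(\theta_j)$, so it is enough to bound $J$.

Conditioning on the first split shows that $U$ solves \eqref{L} with $k=\hat m$
and $U_0(\xi)=e^{-\xi^2/2}\omega(\xi)$. By Lemma \ref{steady}, Proposition
\ref{low} applies. We integrate \eqref{L} against the dilation invariant measure
$\mathrm d\xi/\xi$, and use $\hat m\le\hat g_\infty$ and the monotonicity of
$\hat g_\infty$:
\[
J(t)\le2e^{-t}+\int_0^te^{-(t-r)}\int_0^\infty2\hat g_\infty(q\xi/p)\,
U(\xi,r)\,\frac{\mathrm d\xi}\xi\dd r .
\]
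Choose $R$ with $\hat g_\infty(qR/p)\le1/8$. In the inner integral, the region
$\xi>R$ contributes at most $J(r)/4$. By Proposition \ref{low}, the region
$\xi\le R$ contributes at most $C\rho_\delta(r)$. Gronwall's lemma and
\eqref{half} yield
\[
J(t)\le2e^{-3t/4}+C\int_0^te^{-3(t-r)/4}\rho_\delta(r)\dd r
\le C\rho_\delta(t).\qedhere
\]
\end{proof}

\section{Optimality of the rate}\label{opt}

In this section we prove Theorem \ref{T3}, by comparing a solution with $m(t)$.
We have
\begin{equation}\label{tri}
|\hat g(1,t)-\hat m(1,t)|\le\|g(t)-g_\infty\|+\|m(t)-g_\infty\| .
\end{equation}
So a lower bound on the left-hand side along a sequence of times gives a lower
bound, along a subsequence, for one of the two data $g_0$ and $M$.

Suppose that $\hat M\le\phi\le1$ on $\xi>0$. Then
$T_t\phi\ge\hat m(t)\ge\hat M$ there, and \eqref{diff} and \eqref{FK} give
\begin{equation}\label{lower}
T_t\phi(1)-\hat m(1,t)\ge e^{-K/2}e^{-\gamma t}\,
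\E\big[e^{-sX_t}(\phi-\hat M)(e^{X_t})\,\mathbf 1_{G_t}\big].
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
We follow the three cases of Lemma \ref{good}.

\emph{Case I: $\delta>\delta_*$.} Here $c\ne0$, because $\SSS$ is decreasing
when $c=0$. By \eqref{fix}, $W$ is not constant, so
$\hat g_\infty(\xi)>\hat M(\xi)$ for all $\xi>0$. We take $\phi=\hat g_\infty$
in \eqref{lower} and restrict the expectation to $|X_t|\le K$. For large $t$
this gives
\[
\|m(t)-g_\infty\|\ge\hat g_\infty(1)-\hat m(1,t)\ge\rho_\delta(t)/C .
\]

\emph{Case II: $\delta=1\le\delta_*$.} The rate is now caused by the third
moment, which is carried by the imaginary part of $\hat g_0$. We reduce to the
positive case by analytic continuation. For complex $z$ with $|z|<z_0$ let
\[
\phi_z(\xi)=e^{-\xi^2/2}+z\,\xi^3e^{-\xi^2/4},\qquad
F_t(z)=\frac{T_t\phi_z(1)-\hat m(1,t)}{\rho_1(t)} .
\]
If $z_0$ is small, then $|\phi_z(\xi)|\le e^{-\xi^2/8}$, and hence
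$|T_t\phi_z(\xi)|\le\hat g_\infty(\xi/2)$. By \eqref{diff} and Proposition
\ref{low} with $\mu=M$, the holomorphic functions $F_t$ are uniformly bounded.

For real $z>0$ we use \eqref{lower}, where now $s=3$. On $G_t$ the integrand is
at least $z\exp(-e^{2K}/4)$, so $\liminf F_t(z)>0$. By Vitali's theorem, $F_t$
cannot tend to zero at every point of the imaginary diameter. Hence
$\limsup|F_t(iy)|>0$ for some real $y$ with $|y|<z_0$. Now $\phi_{iy}$ is the
Fourier transform of
\[
g_0(v)=M(v)-y\,\pi^{-1/2}\,\frac{\mathrm d^3}{\mathrm dv^3}e^{-v^2},
\]
which is a positive Schwartz density in $\MM$ if $z_0$ is small. We conclude by
\eqref{tri}.

\emph{Case III: $\delta<1$ and $\delta\le\delta_*$.} Choose $t_n\to\infty$,
$n\ge1$, with $\eps(t_n)\le4^{-n}$ and $y_n=x_{t_n}\le-1$. Let the law of $V$
give mass $\pi_n=2^{-n-1}e^{sy_n}$ to $e^{-2y_n}$ for each $n$, and the
remaining mass to the point that makes $\E V=1$. Since
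$\sum\pi_ne^{-2y_n}\le1/2$, we have $V\ge1/2$. Also $\E V^{s/2}<\infty$. So
$g_0=\E M_{\sqrt V}$ is a smooth positive density in $\MM$, with a finite moment
of order $s=2+\delta$.

With $\chi(x)=e^{-x}-1+x\ge0$ we have
\[
\hat g_0(\xi)-\hat M(\xi)=e^{-\xi^2/2}\,\E\,\chi\big((V-1)\xi^2/2\big)\ge0 .
\]
For $e^{y_n}\le\xi\le e^{y_n+1}$ and $V=e^{-2y_n}$, the argument of $\chi$ is at
least $(1-e^{-2})/2$. Thus $\hat g_0-\hat M\ge\pi_n/C$ on that interval. By
\eqref{lower}, for large $n$,
\[
\hat g(1,t_n)-\hat m(1,t_n)\ge2^{-n}\rho_\delta(t_n)/C
\ge2^n\eps(t_n)\rho_\delta(t_n)/C ,
\]
and we conclude by \eqref{tri}.
\end{proof}

\section{Propagation of regularity}\label{reg}

Theorem \ref{T1} shows that $\hat g(t)\to\hat g_\infty$ uniformly. As in
\cite{CGT,FPTT}, this makes the gain term small at high frequencies.

\begin{proof}[Proof of Theorem \ref{T4}]
The difference $U=\hat g-\hat g_\infty$ solves \eqref{L} with
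$k=(\hat g+\hat g_\infty)/2$. By Lemma \ref{steady}(iii) and $\sigma>0$, $N(0)$
is finite. Formula \eqref{FK} with $s=0$ and Minkowski's inequality give
$N(t)\le e^{\psi(-\eta-1/\ell)t}N(0)$, so $N$ is locally bounded.

Let $0<\eps<\sigma$. We have
\[
|U(\xi,t)|\le\|g(t)-g_\infty\|,\qquad
|k(\xi,t)|\le\hat g_\infty(\xi)+\|g(t)-g_\infty\| .
\]
We use the first bound on a large interval and the second outside it. By
Theorem \ref{T1} there is $t_1$ such that
\[
\big\||\xi|^\eta Q_kU(t)\big\|_{L^\ell}\le\eps N(t)+C_\eps\|g(t)-g_\infty\|,
\qquad t\ge t_1 .
\]
The map $U\mapsto e^{-r}U(e^{-cr}\cdot)$ multiplies this weighted norm by
$e^{-\sigma r}$. So \eqref{L}, restarted at $t_1$, and Gronwall's lemma give
\[
N(t)\le e^{-(\sigma-\eps)(t-t_1)}N(t_1)
+C_\eps\int_{t_1}^te^{-(\sigma-\eps)(t-r)}\|g(r)-g_\infty\|\dd r .
\]
This tends to zero by Theorem \ref{T1}. For the rate, take $\eps<\sigma-\gamma$
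and use Theorem \ref{T2}. Finally, if $c\le0$ then $\sigma\ge1>\gamma$ by
\eqref{half}.
\end{proof}

\begin{rem}
If $c>0$, formula \eqref{stat} reads
\[
\hat g_\infty(\xi)=\frac{|\xi|^{-1/c}}c\int_0^{|\xi|}x^{1/c-1}
\hat g_\infty(px)\hat g_\infty(qx)\dd x .
\]
By Lemma \ref{steady}(iii) the integral has a finite positive limit as
$|\xi|\to\infty$. So for $\ell<\infty$ the condition $\sigma>0$ is necessary for
$|\xi|^\eta\hat g_\infty\in L^\ell$. In particular, the Gevrey regularity proved
in \cite{FPTT} for $c<0$ does not extend to energy producing models.
\end{rem}

\section{The remaining parameters and open questions}\label{rest}

In this section \eqref{H} fails, and we prove Theorem \ref{T5}. For $t\ge1$ put
\[
w_j(t)=L_j(t)/\lambda(t),\qquad \tilde f(v,t)=\lambda(t)f(\lambda(t)v,t),
\]
so that $\tilde f(t)=\E f_0^{w(t)}$.

\begin{lem}\label{comp}
Let $f_0\in\MM$ be a density. If the variables $\log\sum w_j(t)^2$, $t\ge1$, are
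tight, then $\{\tilde f(t)\}_{t\ge1}$ is relatively compact in $L^1$.
\end{lem}

\begin{proof}
If $\sum\theta_j^2=1$, then $f_0^\theta\in\MM$, and
\[
\|f_0^\theta(\cdot-y)-f_0^\theta\|\le
\min\big\{C(|y|+\bar\theta^{\,3}),\ \|f_0(\cdot-y/\bar\theta)-f_0\|\big\}.
\]
The first bound comes from Lemma \ref{smooth}, and the second from the factor
with the largest weight. The minimum tends to zero with $y$, uniformly in
$\theta$. Up to a uniformly small mass, $\tilde f(t)$ is a mixture of dilates of
such densities by factors in a fixed compact subset of $(0,\infty)$. So the
Kolmogorov--Riesz criterion applies.
\end{proof}

We shall use the following known results.
\begin{enumerate}
\item[(A)] If $\vartheta=2$, then $\sqrt t\,W_t$ converges in probability to a
positive finite variable, and $\tilde f(t)$ converges weakly for every
$f_0\in\MM$ \cite{BBM}.
\item[(B)] Let $V_j(n)$ be the positions of a supercritical branching random
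walk in discrete time which cannot die out. Suppose that $\E\sum e^{-V_j(1)}=1$,
that $\E\sum V_j(1)e^{-V_j(1)}=0$, and that $\sum e^{xV_j(1)}$ has finite
moments of all orders for every real $x$. Then $\min_jV_j(n)-\frac32\log n$ is
tight \cite{Mal}. If the displacements are non-lattice, the point process of the
$V_j(n)-\frac32\log n$ converges in law for the vague topology \cite{Mad}.
\item[(C)] If $F$ is continuous and $F(nh)$ converges as $n\to\infty$ for every
$h>0$, then $F(t)$ converges as $t\to\infty$ \cite{Kin}.
\end{enumerate}

Let $\vartheta<2$. If we replace $c$ by $c_*$ in the definition of $\psi$, then
$\psi(\vartheta)=\psi'(\vartheta)=0$. So for every $h>0$, (B) applies to
\begin{equation}\label{brw}
V_j(n)=-\vartheta\log\big(e^{-c_*nh}L_j(nh)\big).
\end{equation}
This walk is non-lattice when $\log p$ and $\log q$ are independent over
$\mathbb Q$.

\begin{lem}\label{tight}
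If $\vartheta<2$ and $s>\vartheta$, the variables $\log\sum w_j(t)^s$, $t\ge1$,
are tight.
\end{lem}

\begin{proof}
Tightness from below follows from (B) at integer times. It extends to the other
times by following one line of descent of the heaviest particle for a time at
most one.

For the upper bound, put $\tilde a_j(t)=e^{-c_*t}L_j(t)$. The sum
$\sum\tilde a_j^\vartheta$ is a martingale of mean $1$. So the event $A_K$ that
no $\tilde a_j$ ever exceeds $K$ has probability at least $1-K^{-\vartheta}$.
Let $X$ be the process of Section \ref{lin}, with intensities
$p^\vartheta,q^\vartheta$ and with $c_*$ in place of $c$. The many-to-one
formula and Lemma \ref{fluct} give
\[
\E\Big[\mathbf 1_{A_K}\sum_j\tilde a_j(t)^s\Big]\le
\E\big[e^{(s-\vartheta)X_t}\mathbf 1_{\{\bar X_t\le\log K\}}\big]
\le C_K\,t^{-3/2}.
\]
This controls the weights that are not too small, but the required scale is
$t^{-3s/(2\vartheta)}$. We therefore truncate. Put
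$y=\frac3{2\vartheta}\log t$, so that $w_j=e^y\tilde a_j$. The upper tail
estimate of \cite{Mal} states, in the setting of (B), that
\[
\PP\big(\min_jV_j(n)\le\tfrac32\log n-x\big)\le C(1+x)e^{-x},\qquad x\ge0,
\]
and the tightness in (B) gives a constant $K_1$ such that
\begin{equation}\label{halfprob}
\PP\big(\max_j\tilde a_j(r)\ge e^{-K_1}(1+r)^{-3/(2\vartheta)}\big)\ge\tfrac12,
\qquad r\ge0 .
\end{equation}
Let $A'_K$ be the event that
\[
\log\tilde a_j(r)\le-y+K+\tfrac3{2\vartheta}\log(1+t-r)
\quad\text{for all $j$ and all }r\le t .
\]
We stop at the first violation and apply \eqref{halfprob} to the descendants of
the particle responsible. This shows that the complement of $A'_K$ has
probability at most $2\,\PP(\max_jw_j(t)\ge e^{K-K_1})$, which by (B) is small
for large $K$, uniformly in $t$.

On $A_K\cap A_K'$ we use the many-to-one formula again, and split according to
the integer $i\ge0$ for which $-y+K-X_t\in[i,i+1)$. Cut $[0,t]$ into three equal
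parts. On the first, $X$ stays below $\log K$, which has probability at most
$C_Kt^{-1/2}$. On the last, the time-reversed increments
$X_{t-r}-X_t$ stay below $i+1+\frac3{2\vartheta}\log(1+r)$. By the ballot
estimate for a centered walk under a logarithmic barrier (see \cite{Mal}), this
has probability at most $C(1+i)t^{-1/2}$. Given these two parts, the middle
increment must lie in an interval of length one, which has probability at most
$Ct^{-1/2}$. Since $e^{\vartheta y}=t^{3/2}$, we obtain
\[
\E\Big[\mathbf 1_{A_K\cap A_K'}\sum_jw_j(t)^s\Big]\le
C_K\,e^{\vartheta y}\,t^{-3/2}\sum_{i\ge0}(1+i)e^{-(s-\vartheta)i}\le C_K .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
(i) If $\vartheta=2$, the claim follows from (A) and Lemma \ref{comp}. Let
$\vartheta<2$. By Lemmas \ref{comp} and \ref{tight}, it is enough to show that
$F(t)=\E\prod\hat f_0(w_j(t)\xi)$ converges for each $\xi$. The non-lattice
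assumption of \cite{BKM} excludes a deterministic pair $(p,q)$, but the argument
of that paper carries over, as follows. We have $|1-\hat f_0(\xi)|\le\xi^2/2$.
By Lemma \ref{tight} with $\vartheta<s<2$, discarding the weights outside
$[\eps,1/\eps]$ changes $F(t)$ by a quantity that tends to zero with $\eps$,
uniformly in $t$. Hence (B), applied to \eqref{brw}, shows that $F(nh)$
converges for every $h>0$. We conclude by (C).

(ii) Now $\vartheta<2$, and $p,q$ are integer powers of some $d>1$. Fix
$\vartheta<s<\alpha<2$ and consider
\[
\Psi_1(\xi)=|\xi|^\alpha,\qquad
\Psi_2(\xi)=\sum_{k\in\mathbb Z}d^{-k\alpha}\big(1-\cos(d^k\xi)\big).
\]
We have $\Psi_2(d\xi)=d^\alpha\Psi_2(\xi)$, so $\Psi_2\asymp|\xi|^\alpha$. Each
$\Psi_i$ has the form $\int(1-\cos v\xi)\,\Pi_i(\mathrm dv)$ for a L\'evy
measure $\Pi_i$. Let $\Psi_{i,n}$ be obtained by restricting $\Pi_i$ to
$|v|\le n$. Then $e^{-\Psi_{i,n}}$ is the Fourier transform of a smooth even
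density of finite variance, which belongs to $\MM$ up to a dilation. Moreover
$|\Psi_i-\Psi_{i,n}|\le\eps_n|\xi|^s$ with $\eps_n\to0$.

Suppose that (ii) is false. By Lemma \ref{comp} and the convergence of types
theorem, each datum $e^{-\Psi_{i,n}}$ then has the following property:
\begin{center}
$(*)$\quad the limit points of $\tilde f(t)$ as $t\to\infty$ are dilates of one
another.
\end{center}
The Fourier transforms of $\tilde f(t)$ for the data $e^{-\Psi_{i,n}}$ and
$e^{-\Psi_i}$ differ by at most $\E\min(1,\eps_n|\xi|^s\sum w_j^s)$. By Lemma
\ref{tight} this tends to zero uniformly in $t$. The same lemma shows that the
limit points for the data $e^{-\Psi_i}$ are non-degenerate probability measures.
By the convergence of types theorem again, these two data satisfy $(*)$.

Redefine $\lambda(t)$ so that $\Lambda_t(x)=\E\exp(-x\sum w_j(t)^\alpha)$
satisfies $\Lambda_t(1)=1/2$. The new $\lambda$ is continuous and, by Lemma
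\ref{tight}, comparable to the old one, so $(*)$ persists. For the first datum
the Fourier transform of $\tilde f(t)$ is $\Lambda_t(|\xi|^\alpha)$. Thus $(*)$
and the normalization force $\Lambda_t$ to converge to a strictly decreasing
function $\Lambda$. For the second datum it is
$\Lambda_t(\lambda^\alpha\Psi_2(\xi/\lambda))$, because every $L_j$ is a power
of $d$.

Note that $c_*\ne0$. Otherwise $p^\vartheta+q^\vartheta=1$, and $(p^x+q^x-1)/x$
would be negative for $x>\vartheta$. So $\log\lambda(t)$ takes every value
modulo $\log d$ at arbitrarily large times, and
$\Lambda(b^{-\alpha}\Psi_2(b\xi))$ is a limit point for every $b>0$. By $(*)$,
$b^{-\alpha}\Psi_2(b\xi)=\Psi_2(a\xi)$ for some $a=a(b)>0$. Dividing by
$|\xi|^\alpha$ and taking suprema, we find $a=1$. So $\Psi_2$ is a multiple of
$\Psi_1$, which contradicts the uniqueness of the L\'evy measure.
\end{proof}

Two questions are left open. Theorem \ref{T5}(i) is obtained by compactness and
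gives no rate. Also, our proofs use no entropy, and they do not decide the
conjecture of \cite{FPTT} that $-\int\sqrt g$ is a Lyapunov functional when
$p+q=1$.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{fluct}]
Since $(p,q)\ne(1,1)$, we have $\psi''(s)>0$. By the Berry--Esseen theorem, for
$t\ge1$ the distribution function of $X_t$ differs by at most $Ct^{-1/2}$ from
that of the Gaussian with the same mean and variance. This gives the first
claim.

Let $\psi'(s)=0$, $\alpha>0$ and $\beta\ge0$. Put $u=u_{\alpha,\beta}$ and
$h(t)=\E\exp(-\alpha X_t^+-\beta X_t^-)$. Both functions are positive and
continuous. The Berry--Esseen bound also gives $\PP(|X_t|\le K)\ge t^{-1/2}$ for
a large $K$ and all large $t$. Together with the first claim, it shows that
\[
h(t)\asymp(1+t)^{-1/2}\quad\text{if }\beta>0,\qquad
h(t)=\tfrac12+O\big((1+t)^{-1/2}\big)\quad\text{if }\beta=0 .
\]
Denote Laplace transforms by a tilde. The Wiener--Hopf factorization of a L\'evy
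process \cite[Section 45]{Sato} states that
\[
z\,\tilde u(z)=\exp\int_0^\infty e^{-zt}\,\frac{h(t)-1}t\dd t,\qquad z>0 .
\]
Differentiating, we get $-\tilde u'=\tilde h\tilde u$, and therefore
\begin{equation}\label{WH}
\tilde u(z)=\tilde u(1)\exp\int_z^1\tilde h,\qquad
t\,u(t)=\int_0^th(t-r)u(r)\dd r .
\end{equation}

If $\beta=0$, then $\tilde h(z)=1/(2z)+O(z^{-1/2})$, so $\sqrt z\,\tilde u(z)$
has a finite positive limit as $z\to0$. Since $u$ is monotone, Karamata's
Tauberian theorem gives $u\asymp(1+t)^{-1/2}$.

If $\beta>0$, then $\tilde h(z)=O(z^{-1/2})$, so $u$ is integrable. The second
identity in \eqref{WH} first gives $u(t)\le C/t$. Splitting its integral at
$t/2$, we then get
\[
t\,u(t)\le\sup_{r\ge t/2}h(r)\int_0^\infty u+\frac Ct\int_0^{t/2}h\le Ct^{-1/2}.
\]
Keeping only $0\le r\le1$ gives $t\,u(t)\ge t^{-1/2}/C$ for $t\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{good}]
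Suppose first that $\delta<\delta_*$. Then $X_t/t\to\psi'(s)<0$, so
$\bar X_\infty$ and $Z_\infty$ are almost surely finite. By Chebyshev's
inequality, for large $K$,
\[
\PP\Big(G_t,\ |X_t-\psi'(s)t|\le K\sqrt{\psi''(s)t}\Big)\ge\tfrac12 .
\]
This gives (ii). We obtain (iii) by covering the window with $O(\sqrt t)$ unit
intervals, or with a single one if $p=q=1$.

Now let $\delta\ge\delta_*$, so that $X$ is centered, and let $t\ge1$. For
$\beta\in\{0,2\}$ put
\[
Y=e^{-3\bar X_t-\beta(\bar X_t-X_t)}\le1,
\]
and let $\E^*$ be the expectation under the probability $Y\PP/\E Y$. We claim
that
\begin{equation}\label{tilt}
\E^*\bar X_t+\E^*Z_t\le C,\qquad
\E^*|X_t|\le\begin{cases}C&\text{if }\beta=2,\\ C\sqrt t&\text{if }\beta=0.\end{cases}
\end{equation}
We have $\E[Y\bar X_t]\le u_{2,\beta}(t)$, and $\E[Y|X_t|]\le u_{2,1}(t)$ if
$\beta=2$. By Lemma \ref{fluct}, both are at most $C\,\E Y$.

To bound $Z_t$, fix a jump time $\tau\le t$ and put $X'_r=X_{\tau+r}-X_\tau$.
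Then
\[
\bar X_t\ge\bar X_{\tau-},\qquad
\bar X_t\ge X_{\tau-}+\log q+\bar X'_{t-\tau},\qquad
\bar X_t-X_t\ge\bar X'_{t-\tau}-X'_{t-\tau}.
\]
Since $b_\tau\le pe^{X_{\tau-}}$, it follows that
\[
Yb_\tau^2\le C\,e^{X_{\tau-}-2\bar X_{\tau-}}\;
e^{-\bar X'_{t-\tau}-\beta(\bar X'_{t-\tau}-X'_{t-\tau})}.
\]
We sum over the jumps, which occur at a constant rate, and use the Markov
property:
\[
\E[YZ_t]\le C\int_0^tu_{1,1}(r)\,u_{1,\beta}(t-r)\dd r\le C\,\E Y .
\]

Finally, the upward jumps of $X$ are at most $|\log p|$. Optional stopping at
the first passage above $y\ge0$ gives
$\E[(y-X_t)\mathbf 1_{\{\bar X_t\le y\}}]\le y+|\log p|$. Integrating against
$e^{-y}\dd y$, we get
\[
\E[Y|X_t|]\le\E\big[e^{-\bar X_t}(1+\bar X_t-X_t)\big]\le C .
\]
For $\beta=0$ we have $\E Y\asymp t^{-1/2}$, and this completes the proof of
\eqref{tilt}.

By \eqref{tilt}, Markov's inequality and $Y\le1$, we have for large $K$
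\[
\PP(G_t,\ |X_t|\le K)\ge\tfrac12u_{3,2}(t),\qquad
\PP(G_t,\ |X_t|\le K\sqrt t)\ge\tfrac12u_{3,0}(t).
\]
The first bound gives (i), and the second gives (ii). The second also gives
$x_t$ with $\PP(G_t,\ x_t\le X_t\le x_t+1)\ge1/(Ct)$. For fixed $L$ we have
$\PP(G_t,\ X_t\ge-L)\le C_Lu_{1,1}(t)=o(1/t)$. Hence $x_t\to-\infty$, which
proves (iii).
\end{proof}

\end{document}
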